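\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}^n}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\son}{\operatorname{SO}(n)}
\newcommand{\sln}{\operatorname{SL}(n)}
\newcommand{\Nor}{\operatorname{Nor}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{$L_\infty$ Minkowski valuations and rigid motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hadwiger's theorem leads to the problem of classifying the continuous $L_p$
Minkowski valuations that are compatible with rigid motions. We solve this
problem for $p=\infty$ and $n\geq 3$, without assuming homogeneity or
monotonicity. Every continuous, translation covariant and $\son$ equivariant
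$L_\infty$ Minkowski valuation is obtained by moving a fixed body of revolution
along the normal bundle and taking the convex hull. The translation invariant
ones are constant. The proof rests on a representation theorem for real-valued
valuations with respect to the maximum.
\end{abstract}

\subjclass[2020]{52A20, 52B45}
\keywords{$L_\infty$ Minkowski valuation, Hadwiger's theorem, normal bundle,
translation covariant, $\son$ equivariant}

\maketitle

\section{Introduction}

We write $\K$ for the space of non-empty compact convex subsets of $\R^n$
(convex bodies) with the Hausdorff metric, $h_K$ for the support function of
$K\in\K$, and $[A]$ for the convex hull of a set $A$. A map $Z$ from $\K$ to an
abelian semigroup is a \emph{valuation} if
\begin{align*}
Z(K\cup L)+Z(K\cap L)=ZK+ZL
\end{align*}
for all $K,L\in\K$ with convex union. For $1\le p<\infty$, the convex bodies
containing the origin form a semigroup under the addition given by
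$h_{K+_pL}^p=h_K^p+h_L^p$, and the corresponding valuations are the \emph{$L_p$
Minkowski valuations}. As $p\to\infty$ the sum tends to $[K\cup L]$, which makes
sense for all convex bodies. Thus $Z:\K\to\K$ is an \emph{$L_\infty$ Minkowski
valuation} if
\begin{align}\label{eq:val}
[Z(K\cup L)\cup Z(K\cap L)]=[ZK\cup ZL]
\end{align}
for all $K,L\in\K$ with convex union.

We call $Z$ \emph{$\son$ equivariant} if $Z(\vartheta K)=\vartheta ZK$ for all
$\vartheta\in\son$ and $K\in\K$, and \emph{translation covariant} if there is a
function $\lambda:\K\to\R$ such that
\begin{align}\label{eq:cov}
Z(K+x)=ZK+\lambda(K)\,x,\qquad K\in\K,\ x\in\R^n .
\end{align}
For $\lambda\equiv0$ the map is \emph{translation invariant}, and for
$\lambda\equiv1$ it is \emph{translation equivariant}.

For real-valued and vector-valued valuations, compatibility with rigid motions
leads to two classical theorems.

\begin{thm}[Hadwiger \cite{Had57} and Schneider \cite{Sch72}]\label{thm:had}
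Let $n\geq2$. The continuous real-valued valuations on $\K$ that are invariant
under rigid motions are the linear combinations of the intrinsic volumes. The
only continuous valuation $\K\to\R^n$ that commutes with rigid motions is the
Steiner point.
\end{thm}

The search for a counterpart with values in convex bodies goes back to Schneider
\cite{Sch74}. For $p=1$, Kiderlen \cite{Kid06}, Schuster \cite{Schu10}, and
Schuster and Wannerer \cite{SW18} represented continuous, translation invariant
and $\son$ equivariant valuations by spherical convolutions, and the monotone
ones are classified in the recent preprint \cite{CAM}. For $1<p<\infty$ see
Parapatits and Schuster \cite{PS12}. To our knowledge, no complete
classification for $n\geq3$ has been published for any value of $p$.

For $p=\infty$ the semigroup has no cancellation law and does not embed in a
vector space. Hence the linear tools of these papers, such as the homogeneous
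decomposition and harmonic analysis, do not apply. We have not found any study
of the case $p=\infty$ for rigid motions. The closest result concerns the
special linear group.

\begin{thm}[Li and Leng \cite{LL16}]\label{thm:LL}
Let $n\geq3$, and let $Z$ assign to each polytope containing the origin a convex
body containing the origin. Then $Z$ is an $L_\infty$ Minkowski valuation
commuting with $\sln$ precisely when $Z\{o\}=\{o\}$ and
\[
ZP=[a_dP\cup(-b_dP)],\qquad d=\dim P\geq1,
\]
for two non-decreasing sequences $(a_d)$ and $(b_d)$ of non-negative numbers.
\end{thm}

In this paper we settle the problem for rigid motions and $p=\infty$. Our method
uses the idempotency of the addition and gives no information for finite $p$.
The first result shows that translation invariance, the usual assumption for
finite $p$, is now very restrictive, even if rotations are ignored.

\begin{thm}\label{thm:inv}
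Let $n\geq1$. Every continuous and translation invariant $L_\infty$ Minkowski
valuation $Z:\K\to\K$ is constant.
\end{thm}

Translation covariance leaves room for an infinite-dimensional family. The
\emph{normal bundle} of $K\in\K$ is
\[
\Nor K=\{(x,\xi)\in K\times\Sn:\ x\cdot\xi=h_K(\xi)\}.
\]
By a \emph{body of revolution} we mean a convex body $L$, possibly of lower
dimension, that is invariant under all rotations fixing the last basis vector
$e_n$. For $\xi\in\Sn$ we put $L_\xi=\vartheta L$, where $\vartheta\in\son$ is
any rotation with $\vartheta e_n=\xi$. We say that $L$ is \emph{normalized} if
$h_L(u)$, $u\in\Sn$, is a non-decreasing function of the angle between $u$ and
$e_n$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\geq3$. A map $Z:\K\to\K$ is a continuous, translation covariant and
$\son$ equivariant $L_\infty$ Minkowski valuation if and only if there are a
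number $\lambda\in\R$ and a body of revolution $L$ such that
\begin{align}\label{eq:main}
ZK=\Big[\bigcup_{(x,\xi)\in\Nor K}(\lambda x+L_\xi)\Big]
\end{align}
for every $K\in\K$. If $\lambda\neq0$, there is exactly one such $L$ for which
$\lambda^{-1}L$ is normalized.
\end{thm}

Here are some examples with $\lambda=1$. Let $B$ be the unit ball. For $L=rB$ we
obtain the parallel body $K+rB$. For $L=B\cap e_n^\perp$, the body $ZK$ is the
convex hull of the unit discs tangent to $K$, and $Z(rB)=\sqrt{1+r^2}\,B$. For
$L=\{-e_n\}$ we have $Z(rB)=|r-1|B$. So these valuations need not be monotone,
and they need not be polynomial under dilations. On the other hand,
\eqref{eq:main} shows that $Z\{o\}=\{o\}$ forces $L=\{o\}$. In particular, the
maps $K\mapsto\lambda K$ are the only valuations in Theorem \ref{thm:main} that
are homogeneous of a non-zero degree.

Continuity cannot be omitted. As in Theorem \ref{thm:LL}, a valuation may then
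depend on the dimension; an example is $K\mapsto K+(\dim K)B$.

Theorems \ref{thm:inv} and \ref{thm:main} are derived from results on real
functions. We call $\varphi:\K\to\R$ an \emph{$L_\infty$ valuation} if
\begin{align}\label{eq:max}
\varphi(K\cup L)\vee\varphi(K\cap L)=\varphi(K)\vee\varphi(L)
\end{align}
for all $K,L\in\K$ with convex union, where $\vee$ is the maximum. Thus
\eqref{eq:val} says that $K\mapsto h_{ZK}(u)$ is an $L_\infty$ valuation for
every $u\in\Sn$. The next theorem involves no rotations.

\begin{thm}\label{thm:real}
Let $n\geq2$ and $u\in\Sn$. Let $\varphi:\K\to\R$ be a continuous $L_\infty$
valuation such that
\begin{align}\label{eq:ucov}
\varphi(K+x)=\varphi(K)+x\cdot u,\qquad K\in\K,\ x\in\R^n.
\end{align}
Then there is a unique upper semicontinuous function
$\gamma:\Sn\to[-\infty,\infty)$, non-decreasing along every half great circle
from $u$ to $-u$, such that
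\begin{align}\label{eq:rep}
\varphi(K)=\max_{(x,\xi)\in\Nor K}\big(x\cdot u+\gamma(\xi)\big)
\end{align}
for every $K\in\K$.
\end{thm}

Conversely, by Lemma \ref{lem:nor}, every continuous $\gamma:\Sn\to\R$ defines
such a valuation. The value $-\infty$ has to be allowed: for
$\varphi(K)=-h_K(-u)$, the function $\gamma$ is finite only at $-u$.

Formula \eqref{eq:rep} is analogous to the representation of curvature integrals
by integration over the normal cycle \cite{Zah86}, with the integral replaced by
a maximum as in idempotent analysis. Density theorems for idempotent measures,
such as those of Akian \cite{Aki99}, concern monotone set functions. Our
valuations are not monotone, because the term $\varphi(K\cap L)$ in
\eqref{eq:max} may be the larger one. This is why normal vectors appear in
\eqref{eq:rep}.

\section{Preliminaries and notation}\label{s2}

Our reference for convex geometry is \cite{Sch14}. The origin is denoted by $o$,
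the interior and the boundary by $\inter$ and $\bd$, and the angle between two
non-zero vectors by $\angle(\cdot,\cdot)\in[0,\pi]$. For $x\in K$, the
\emph{normal cone} of $K$ at $x$ is the closed convex cone
\[
N(K,x)=\{v\in\R^n:\ x\cdot v=h_K(v)\}.
\]
If $o\in C$, then $h_C\geq0$ and $N(C,o)$ is the zero set of $h_C$. A closed
convex cone $N$ is \emph{pointed} if there is a vector $w$ with $w\cdot v>0$ for
all $v\in N\setminus\{o\}$. The normal cones of a body with interior points are
pointed. Every pointed cone $N\neq\{o\}$ is the intersection of a decreasing
sequence of pointed cones $N_k$ with $N\setminus\{o\}\subset\inter N_k$: take
the cones over parallel bodies of a compact base of $N$.

If $K\cup L$ is convex, then $h_{K\cup L}=h_K\vee h_L$ and
$h_{K\cap L}=\min\{h_K,h_L\}$. The first two lemmas are well known, and we
include the short proofs.

\begin{lem}\label{lem:union}
Let $K,L,M\in\K$ satisfy $\min\{h_K,h_L\}=h_M$. Then $K\cup L$ is convex and
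$K\cap L=M$.
\end{lem}

\begin{proof}
We have $M\subset K\cap L$ and $h_{K\cap L}\le h_M$, so $K\cap L=M$. Suppose
that $z\in[K\cup L]$ lies in neither $K$ nor $L$. The open sets
$\{v:h_K(v)<z\cdot v\}$ and $\{v:h_L(v)<z\cdot v\}$ are then non-empty and
disjoint. Their union is the convex set $\{v:h_M(v)<z\cdot v\}$, which is
impossible.
\end{proof}

It follows that if $K\cup L$ is convex and $C\in\K$, then $K+C$ and $L+C$ have
the union $(K\cup L)+C$ and the intersection $(K\cap L)+C$. Hence
$\varphi(\,\cdot+C)$ is an $L_\infty$ valuation whenever $\varphi$ is one.

\begin{lem}\label{lem:nor}
The compact set $\Nor K$ depends continuously on $K\in\K$ with respect to the
Hausdorff metric. If $K\cup L$ is convex, then
\[
\Nor(K\cup L)\cup\Nor(K\cap L)=\Nor K\cup\Nor L .
\]
\end{lem}

\begin{proof}
Let $p_K(y)$ be the point of $K$ nearest to $y$. For $\xi\in\Sn$ we have
$(x,\xi)\in\Nor K$ if and only if $p_K(x+\xi)=x$.

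Let $K_j\to K$. Every accumulation point of a sequence of pairs from $\Nor K_j$
belongs to $\Nor K$. Conversely, if $(x,\xi)\in\Nor K$, then
$x_j=p_{K_j}(x+\xi)$ tends to $x$, and the unit vector in the direction of
$x+\xi-x_j$ is normal to $K_j$ at $x_j$ and tends to $\xi$. This proves the
continuity.

Let $K\cup L$ be convex and $y\in\R^n$. We may assume that $p=p_{K\cup L}(y)$
lies in $K$, so that $p=p_K(y)$. Put $q=p_L(y)$. The segment from $p$ to $q$
contains a point $r\in K\cap L$, and $|y-r|\le|y-q|$. Hence $r=q$ and
$p_{K\cap L}(y)=q$. Thus $\{p_{K\cup L}(y),p_{K\cap L}(y)\}=\{p_K(y),p_L(y)\}$
for every $y$, which gives the second assertion.
\end{proof}

For $u\in\Sn$ and an upper semicontinuous $\gamma:\Sn\to[-\infty,\infty)$, put
\[
G_{u,\gamma}(K)=\max_{(x,\xi)\in\Nor K}\big(x\cdot u+\gamma(\xi)\big).
\]
The following test bodies recover $\gamma$ from $G_{u,\gamma}$.

\begin{lem}\label{lem:test}
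Let $I\subset\Sn$ be a closed great circle arc of length less than $\pi$,
possibly a point. There are convex bodies $T_{k,R}$, $k,R\in\mathbb N$, with
$o\in T_{k,R}$ and $I\subset N(T_{k,R},o)$, such that
\[
\lim_{k\to\infty}\lim_{R\to\infty}G_{u,\gamma}(T_{k,R})=\max_{\xi\in I}\gamma(\xi)
\]
for every $u\in I$ and every upper semicontinuous
$\gamma:\Sn\to[-\infty,\infty)$.
\end{lem}

\begin{proof}
Choose pointed cones $N_k$ decreasing to the cone spanned by $I$, with
$I\subset\inter N_k$. Let $Q_k=\{x:x\cdot v\le0\text{ for all }v\in N_k\}$ and
$T_{k,R}=Q_k\cap RB$. Then $N(T_{k,R},o)=N_k$, and $N(T_{k,R},x)\subset N_k$
whenever $|x|<R$. Since $u\in\inter N_k$, there is an $\eps_k>0$ with
$x\cdot u\le-\eps_k|x|$ on $Q_k$. With $m_k=\max_{N_k\cap\Sn}\gamma$ we obtain
\[
m_k\le G_{u,\gamma}(T_{k,R})\le m_k\vee\big(\max\gamma-\eps_kR\big).
\]
So the inner limit is $m_k$, and $m_k\to\max_I\gamma$ by upper semicontinuity.
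\end{proof}

\section{Translation invariant $L_\infty$ Minkowski valuations}\label{s3}

We begin with an inequality that needs no invariance.

\begin{lem}\label{lem:bisect}
If $\varphi:\K\to\R$ is a continuous $L_\infty$ valuation, then
\[
\varphi(K+C)\le\max_{x\in K}\varphi(x+C)
\]
for all $K,C\in\K$.
\end{lem}

\begin{proof}
Put $\psi=\varphi(\,\cdot+C)$. If a hyperplane meets $K$ and cuts it into the
closed parts $K^+$ and $K^-$, then $\psi(K)\le\psi(K^+)\vee\psi(K^-)$ by
\eqref{eq:max}. We repeatedly halve the widths in the coordinate directions,
each time keeping a part with the larger value. This gives a decreasing sequence
of bodies $K_j$ that shrinks to a point $x\in K$ and satisfies
$\psi(K_j)\geq\psi(K)$. By continuity, $\psi(\{x\})\geq\psi(K)$.
\end{proof}

\begin{lem}\label{lem:const}
Let $n\geq1$. Every continuous and translation invariant $L_\infty$ valuation
$\varphi:\K\to\R$ is constant.
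\end{lem}

\begin{proof}
By Lemma \ref{lem:bisect},
\begin{align}\label{eq:summand}
\varphi(K+C)\le\varphi(C),\qquad K,C\in\K.
\end{align}
Let $S$ be a segment with endpoint $o$. Then $S\cup(-S)$ is convex,
$S\cap(-S)=\{o\}$, and $-S$ is a translate of $S$. Hence
\[
\varphi(C)\le\varphi(S+C)\vee\varphi(-S+C)=\varphi(S+C).
\]
Together with \eqref{eq:summand}, this shows that adding a segment does not
change $\varphi$. So $\varphi$ has the value $\varphi(\{o\})$ on all zonotopes,
and by continuity on all balls.

If $h_K$ is of class $C^2$ on $\R^n\setminus\{o\}$, then $h_{RB}-h_K$ is
sublinear for large $R$, that is, $K$ is a summand of $RB$. Two applications of
\eqref{eq:summand} give
\[
\varphi(\{o\})=\varphi(RB)\le\varphi(K)\le\varphi(\{o\}).
\]
Such bodies $K$ are dense in $\K$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:inv}}]
Apply Lemma \ref{lem:const} to $K\mapsto h_{ZK}(u)$ for each $u\in\Sn$.
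\end{proof}

The same lemma simplifies the definition of translation covariance.

\begin{lem}\label{lem:lambda}
If a continuous $L_\infty$ Minkowski valuation $Z$ satisfies \eqref{eq:cov},
then the function $\lambda$ is constant.
\end{lem}

\begin{proof}
Fix $u\in\Sn$. We have $h_{Z(K+tu)}(u)=h_{ZK}(u)+t\lambda(K)$, so $\lambda$ is
continuous. For each $t$, the left side is an $L_\infty$ valuation in $K$.
Dividing by $t$ and letting $t\to\infty$, we see that $\lambda$ is an $L_\infty$
valuation. Computing $Z(K+x+u)$ in two ways gives $\lambda(K+x)=\lambda(K)$. Now
use Lemma \ref{lem:const}.
\end{proof}

\section{Translation covariant real-valued $L_\infty$ valuations}\label{s4}

Throughout this section $n\geq2$, $u\in\Sn$, and $\varphi$ is a continuous
$L_\infty$ valuation satisfying \eqref{eq:ucov}. We think of $x\cdot u$ as the
height of $x$ and write
\[
H_t=\{x:x\cdot u=t\},\qquad K_t=\{x\in K:x\cdot u\le t\},\qquad
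c_0=\varphi(\{o\}).
\]
Lemma \ref{lem:bisect} gives
\begin{align}\label{eq:slide}
\varphi(K+C)\le h_K(u)+\varphi(C),\qquad K,C\in\K .
\end{align}
Lemma \ref{lem:const}, applied in the space $H_0$, gives
\begin{align}\label{eq:flat}
\varphi(K)=t+c_0\qquad\text{if }K\subset H_t .
\end{align}

For $v\neq o$ define
\begin{align}\label{eq:gamma}
\gamma(v)=\inf\{\varphi(C):\ C\in\K,\ o\in C,\ u,v\in N(C,o)\}.
\end{align}
This depends only on the direction of $v$. We shall prove \eqref{eq:rep} for
this function by following the value $\varphi(K_t)$ as $t$ increases.

\begin{lem}\label{lem:gamma}
The function $\gamma$ has the following properties.
\begin{enumerate}
\item[(i)] $\gamma\le c_0=\gamma(-u)$.
\item[(ii)] $\gamma(\alpha v+\beta u)\le\gamma(v)$ if $\alpha,\beta\geq0$ and
$\alpha v+\beta u\neq o$.
\item[(iii)] If $\xi\in\Sn\setminus\{-u\}$ and $\gamma(\xi)<c$, there is a body
$C$ with $o\in C$, $\varphi(C)<c$ and $u,\xi\in\inter N(C,o)$.
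\end{enumerate}
In particular, $\gamma$ is upper semicontinuous on $\Sn$ and non-decreasing
along every half great circle from $u$ to $-u$.
\end{lem}

\begin{proof}
The body $\{o\}$ is always admissible in \eqref{eq:gamma}, and for $v=-u$ all
admissible bodies lie in $H_0$. So (i) follows from \eqref{eq:flat}. Property
(ii) holds because $N(C,o)$ is a convex cone.

For (iii), take an admissible body $C'$ with $\varphi(C')<c$ and a vector $w$
with $w\cdot u>0$ and $w\cdot\xi>0$. The body $C=[\{o\}\cup(C'-\eps w)]$ has the
support function $v\mapsto0\vee(h_{C'}(v)-\eps w\cdot v)$, which vanishes near
$u$ and near $\xi$. As $\eps\to0^+$, it tends to $C'$, so $\varphi(C)<c$ for
small $\eps$.

Upper semicontinuity follows from (i) at $-u$ and from (iii) elsewhere.
Monotonicity follows from (i) and (ii).
\end{proof}

Next we show that one body can serve a whole cone of normal vectors.

\begin{lem}\label{lem:cone}
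Let $N$ be a pointed closed convex cone with $u\in N$, and suppose that
$\gamma<c$ on $N\setminus\{o\}$. Then there is a body $C$ with $o\in C$,
$\varphi(C)<c$ and $N\setminus\{o\}\subset\inter N(C,o)$.
\end{lem}

\begin{proof}
By upper semicontinuity there is a pointed closed convex cone $N'$ with
$N\setminus\{o\}\subset\inter N'$ and $\gamma<c$ on $N'\setminus\{o\}$. Since
$-u\notin N'$, Lemma \ref{lem:gamma}(iii) and compactness give bodies
$C_1,\dots,C_m$ containing $o$, with $\varphi(C_i)<c$, such that the open cones
$\inter N(C_i,o)$ all contain $u$ and together cover $N'\cap\Sn$. Choose a
closed convex cone $D$ with $u\in\inter D$ that is contained in $N'$ and in
every $N(C_i,o)$. Choose $R>0$ with $c_0-R<c$. For a closed convex cone
$M\subset N'$ put
\[
Q(M)=\{x:x\cdot v\le0\text{ for all }v\in M\cup D\},\qquad
T(M)=\{x\in Q(M):x\cdot u\geq-R\}.
\]
Because $u\in\inter D$, the set $T(M)$ is a convex body, and $h_{T(M)}(u)=0$.
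As $N'\subset N(T(N'),o)$, it suffices to prove that $\varphi(T(N'))<c$.

Let a hyperplane through $o$ cut $M$ into the closed cones $M^+$ and $M^-$. Then
\[
T(M^+)\cap T(M^-)=T(M),\qquad T(M^+)\cup T(M^-)=T(M^+\cap M^-).
\]
For the second equality, note that a linear function which is positive at a
point of $M^+$ and at a point of $M^-$ is positive on the segment joining them,
and this segment meets $M^+\cap M^-$. By \eqref{eq:max},
\[
\varphi(T(M))\le\varphi(T(M^+))\vee\varphi(T(M^-)).
\]
Finitely many such cuts divide $N'$ into cones each of which is contained in
some $N(C_i,o)$. So it remains to show that $\varphi(T(M))<c$ if
$M\subset N'\cap N(C_i,o)$.

In this case $o\in C_i\subset Q(M)$. Hence $A=T(M)+C_i$ satisfies
$T(M)\subset A\subset Q(M)$, and the part of $A$ on or above $H_{-R}$ is exactly
$T(M)$. The hyperplane $H_{-R}$ meets $T(M)$, because $N'$ is pointed. Cutting
$A$ by $H_{-R}$ and using \eqref{eq:max}, \eqref{eq:slide} and \eqref{eq:flat},
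we get
\[
\varphi(T(M))\le\varphi(A)\vee\varphi(A\cap H_{-R})
\le\varphi(C_i)\vee(c_0-R)<c. \qedhere
\]
\end{proof}

The following lemma takes the place of cancellation.

\begin{lem}\label{lem:exchange}
Let $K,K',C\in\K$ with $K\subset K'$ and $o\in C$. Suppose that
$h_{K'}(v)>h_K(v)$ implies $v\in N(C,o)$. Then
\[
\varphi(K)\vee c=\varphi(K')\vee c\qquad\text{for every }
c\geq h_{K'}(u)+\varphi(C).
\]
\end{lem}

\begin{proof}
The functions $h_{K'}-h_K$ and $h_C$ are non-negative, and at each point one of
them vanishes. Therefore
\[
\min\{h_{K'},h_{K+C}\}=h_K,\qquad h_{K'}\vee h_{K+C}=h_{K'+C}.
\]
By Lemma \ref{lem:union} and \eqref{eq:max},
\[
\varphi(K'+C)\vee\varphi(K)=\varphi(K')\vee\varphi(K+C).
\]
By \eqref{eq:slide}, both $\varphi(K'+C)$ and $\varphi(K+C)$ are at most $c$.
\end{proof}

Let $K$ have interior points, and let $a<b$ be the minimum and the maximum of
$x\cdot u$ on $K$. Then $t\mapsto K_t$ is continuous on $[a,b]$. Indeed,
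$t\mapsto h_{K_t}(v)$ is concave and non-decreasing, hence continuous on
$(a,b]$, and $K_t$ decreases to $K_a$ as $t\to a^+$.

\begin{lem}\label{lem:sweep}
Let $K$, $a$, $b$ be as above, and let $a\le s<b$ and $c\in\R$. Suppose that
$x\cdot u+\gamma(\xi)<c$ for all $(x,\xi)\in\Nor K$ with $x\cdot u>s$. Then
\[
\varphi(K)\vee c=\varphi(K_s)\vee c .
\]
\end{lem}

\begin{proof}
By continuity it suffices to show that $t\mapsto\varphi(K_t)\vee c$ is locally
constant on $(s,b]$. Fix $t\in(s,b]$.

Let $x\in K\cap H_t$. Since $K_t$ has interior points, the cone $N(K_t,x)$ is
pointed, and
\[
N(K_t,x)=N(K,x)+\{\beta u:\beta\geq0\}
\]
by the formula for the normal cone of an intersection
\cite[Theorem 2.2.1]{Sch14}. The hypothesis gives $t+\gamma<c$ on
$N(K,x)\setminus\{o\}$. Applied to a highest point of $K$, it also gives
$t+\gamma(u)\le b+\gamma(u)<c$. By Lemma \ref{lem:gamma}(ii), we have
$t+\gamma<c$ on $N(K_t,x)\setminus\{o\}$. Lemma \ref{lem:cone} now provides a
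body $C_x$ containing $o$ with
\[
t+\varphi(C_x)<c,\qquad N(K_t,x)\setminus\{o\}\subset\inter N(C_x,o).
\]
There is a $\delta_x>0$ such that, for $y\in x+\delta_xB$ and $t'\in[a,b]$ with
$|t'-t|\le\delta_x$,
\begin{align}\label{eq:near}
y\cdot v\geq h_{K_{t'}}(v)\quad\text{implies}\quad v\in N(C_x,o).
\end{align}
Otherwise a sequence of unit vectors outside $N(C_x,o)$ would converge to a
vector $v$ with $x\cdot v\geq h_{K_t}(v)$, and such a vector lies in
$\inter N(C_x,o)$.

Choose $x_1,\dots,x_m\in K\cap H_t$ such that the interiors of the balls
$B_i=x_i+\delta_{x_i}B$ cover $K\cap H_t$. Take $\delta>0$ so small that
$\delta\le\delta_{x_i}$ and $t+\delta+\varphi(C_{x_i})<c$ for all $i$, and that
the balls $B_i$ cover $\{y\in K:|y\cdot u-t|\le\delta\}$. For $t'<t''$ in
$[a,b]\cap[t-\delta,t+\delta]$ put
\[
A_0=K_{t'},\qquad A_i=[A_{i-1}\cup(K_{t''}\cap B_i)],\quad1\le i\le m.
\]
Then $A_m=K_{t''}$ and $h_{A_i}(u)\le t+\delta$. If
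$h_{A_i}(v)>h_{A_{i-1}}(v)$, then $y\cdot v>h_{K_{t'}}(v)$ for some $y\in B_i$,
so $v\in N(C_{x_i},o)$ by \eqref{eq:near}. Lemma \ref{lem:exchange} gives
$\varphi(A_{i-1})\vee c=\varphi(A_i)\vee c$ for all $i$. Hence
$\varphi(K_{t'})\vee c=\varphi(K_{t''})\vee c$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:real}}]
Let $\gamma$ be defined by \eqref{eq:gamma}. By Lemma \ref{lem:gamma} it has the
required semicontinuity and monotonicity, and $G=G_{u,\gamma}$ is finite because
$\gamma(-u)=c_0$. We have to show that $\varphi=G$. Since
\[
\Nor(K+\eps B)=\{(x+\eps\xi,\xi):(x,\xi)\in\Nor K\},
\]
we have $|G(K+\eps B)-G(K)|\le\eps$. So we may assume that $K$ has interior
points. Let $a<b$ be its extreme heights.

First we prove $\varphi(K)\le G(K)$. By \eqref{eq:flat},
$\varphi(K_a)=a+\gamma(-u)\le G(K)$. For every $c>G(K)$, Lemma \ref{lem:sweep}
with $s=a$ therefore gives $\varphi(K)\le c$.

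Next we prove $\varphi(K)\geq G(K)$. Choose $(x_0,\xi_0)\in\Nor K$ with
$G(K)=x_0\cdot u+\gamma(\xi_0)$, and put $s=x_0\cdot u$. The body $K_s-x_0$ is
admissible in the definition of $\gamma(\xi_0)$. Hence
\begin{align}\label{eq:lower}
\varphi(K_s)\geq G(K).
\end{align}
If $s=b$, this is the assertion. In the remaining cases we perturb $K$ so that
Lemma \ref{lem:sweep} can be applied with a constant that is strictly smaller
than the value of the lower part.

\emph{The case $s=a$.} Here $G(K)\le a+c_0$. For $0<\eps<b-a$ let
$K'=\{x\in K:x\cdot u\geq a+\eps\}$. Each pair $(x,\xi)\in\Nor K'$ with
$x\cdot u>a+\eps$ belongs to $\Nor K$. So Lemma \ref{lem:sweep} applies to $K'$
at the height $a+\eps$, with $c=a+c_0+\eps/2$. Since
$\varphi(K'_{a+\eps})=a+\eps+c_0>c$ by \eqref{eq:flat}, it gives
$\varphi(K')=a+\eps+c_0$. Letting $\eps\to0^+$, we obtain
$\varphi(K)=a+c_0\geq G(K)$.

\emph{The case $a<s<b$.} Choose $z\in H_s\cap\inter K$. For $0<\eps<1$ put
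\[
A=z+(1-\eps)(K-z),\qquad K'=[K_s\cup A].
\]
Then $A\subset K'\subset K$ and $K'_s=K_s$. The body $K'$ has points strictly on
both sides of $H_s$, so the relative interior of $K\cap H_s$ lies in
$\inter K'$. This relative interior contains $A\cap H_s$. Hence the compact set
$A\cap\bd K'$ has a positive distance $\delta$ from $H_s$.

Let $(y,\xi)\in\Nor K'$ with $y\cdot u>s$. Write $y=(1-\mu)p+\mu q$ with
$p\in K_s$, $q\in A$ and $0\le\mu\le1$. Then $\mu>0$ and $q\cdot u\geq y\cdot u$.
Moreover $q\cdot\xi=h_{K'}(\xi)$, so $q\in\bd K'$ and $(q,\xi)\in\Nor A$. Thus
$q=z+(1-\eps)(x-z)$ with $(x,\xi)\in\Nor K$, and
\[
x\cdot u-q\cdot u=\eps(x\cdot u-s)\geq\eps(q\cdot u-s)\geq\eps\delta.
\]
It follows that
\[
y\cdot u+\gamma(\xi)\le x\cdot u+\gamma(\xi)-\eps\delta\le G(K)-\eps\delta .
\]
We apply Lemma \ref{lem:sweep} to $K'$ with $c=G(K)-\eps\delta/2$. By
\eqref{eq:lower},
\[
\varphi(K')\vee c=\varphi(K_s)\vee c\geq G(K)>c,
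\]
and so $\varphi(K')\geq G(K)$. As $\eps\to0^+$, the bodies $K'$ tend to $K$.
This proves \eqref{eq:rep}.

Finally, suppose that $\varphi=G_{u,\gamma'}$ for a second function $\gamma'$
with the stated properties. Every body $C$ that is admissible for $\gamma(\xi)$
has $(o,\xi)\in\Nor C$, so $\gamma\geq\gamma'$. For $\xi\neq-u$, let $I$ be the
shorter great circle arc from $u$ to $\xi$. The bodies of Lemma \ref{lem:test}
are admissible for $\gamma(\xi)$, and hence
$\gamma(\xi)\le\max_I\gamma'=\gamma'(\xi)$. Also
$\gamma(-u)=\varphi(\{o\})=\max\gamma'=\gamma'(-u)$. Thus $\gamma'=\gamma$.
\end{proof}

\section{Translation covariant and $\son$ equivariant $L_\infty$ Minkowski
valuations}\label{s5}

Let $n\geq3$, and let $Z$ be a continuous, translation equivariant and $\son$
equivariant $L_\infty$ Minkowski valuation. For each $u\in\Sn$, Theorem
\ref{thm:real} applies to $K\mapsto h_{ZK}(u)$ and gives a function $\gamma_u$.
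By uniqueness, $\gamma_{\vartheta u}(\vartheta\xi)=\gamma_u(\xi)$ for all
$\vartheta\in\son$. Since $n\geq3$, the group $\son$ is transitive on the pairs
of unit vectors with a given angle. Hence there is a non-decreasing, upper
semicontinuous function $\Gamma:[0,\pi]\to[-\infty,\infty)$, finite at $\pi$,
such that
\begin{align}\label{eq:zonal}
h_{ZK}(u)=\max_{(x,\xi)\in\Nor K}\big(x\cdot u+\Gamma(\angle(\xi,u))\big),
\qquad K\in\K,\ u\in\Sn .
\end{align}
So far we only know that the maximum in \eqref{eq:zonal} is a support function.
We show that each of its terms is one. First we use short segments to study
$\Gamma$ near $\pi$.

\begin{lem}\label{lem:pole}
The function $\Gamma$ is finite near $\pi$, and
$\big(\Gamma(\pi)-\Gamma(\pi-t)\big)/t\to0$ as $t\to0^+$.
\end{lem}

\begin{proof}
Let $v,w$ be orthogonal unit vectors, let $\eps>0$, and let $S$ be the segment
with endpoints $\pm\eps v$. By \eqref{eq:zonal}, $h_{ZS}(w)=\Gamma(\pi)$. For
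$0<t<\pi/2$ put $u_\pm=(\cos t)w\pm(\sin t)v$. If $(x,\xi)\in\Nor S$, then
$x=-\eps v$ or $\xi\cdot v\geq0$. In the second case $\xi\cdot u_+\geq-\cos t$,
that is, $\angle(\xi,u_+)\le\pi-t$. The same reasoning applies to $u_-$ with $v$
replaced by $-v$. Hence
\[
h_{ZS}(u_\pm)\le\big(\Gamma(\pi)-\eps\sin t\big)\vee
\big(\Gamma(\pi-t)+\eps\sin t\big).
\]
Since $u_++u_-=2(\cos t)w$, sublinearity shows that the right side is at least
$\Gamma(\pi)\cos t$. For small $t$ its first term is less than
$\Gamma(\pi)\cos t$. Therefore
\[
\Gamma(\pi)\cos t-\eps\sin t\le\Gamma(\pi-t)\le\Gamma(\pi)
\]
for all sufficiently small $t>0$. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{lem}\label{lem:body}
There is a normalized body of revolution $L$ such that
$h_L(u)=\Gamma(\angle(e_n,u))$ for all $u\in\Sn$.
\end{lem}

\begin{proof}
On the closed upper half-plane define $F$ by $F(0,0)=0$ and
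\[
F(r\cos\theta,r\sin\theta)=r\,\Gamma(\theta),\qquad r>0,\ 0\le\theta\le\pi .
\]
Let $I$ be a great circle arc of length $\ell\in(0,\pi)$. The bodies $T_{k,R}$
of Lemma \ref{lem:test} do not depend on $u\in I$. If $u\in I$ has the angle
$\theta$ with the first endpoint of $I$, then \eqref{eq:zonal} gives
\[
\lim_{k\to\infty}\lim_{R\to\infty}h_{ZT_{k,R}}(u)
=\Gamma(\theta)\vee\Gamma(\ell-\theta).
\]
For $\theta\geq\ell/2$ this equals $\Gamma(\theta)$. So on each sector
$\ell/2\le\theta\le\ell$, the function $F$ is an iterated pointwise limit of
convex functions. Hence it is convex there, with values in $[-\infty,\infty)$.

A convex function that takes the value $-\infty$ on such a sector does so on the
whole interior of the sector. The interiors of the sectors cover the connected
open half-plane, and $\Gamma$ is finite near $\pi$. It follows that $F$ is
finite and locally convex on the open half-plane. Thus it is convex and
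continuous there, and it has an affine minorant. In particular,
$\lim_{\theta\to0^+}\Gamma(\theta)$ is finite. This limit equals $\Gamma(0)$,
because $\Gamma$ is non-decreasing and upper semicontinuous. By Lemma
\ref{lem:pole}, $\Gamma$ is also continuous at $\pi$. Hence $F$ is continuous
and convex on the closed half-plane.

We claim that $\beta\mapsto F(\alpha,\beta)$ is non-decreasing on $[0,\infty)$
for every $\alpha$. By convexity it suffices that its right derivative at $0$ is
non-negative. For $\alpha>0$ this follows from
$F(\alpha,\beta)\geq\sqrt{\alpha^2+\beta^2}\,\Gamma(0)$, with equality at
$\beta=0$. For $\alpha<0$ the derivative is $0$ by Lemma \ref{lem:pole}. For
$\alpha=0$ the claim follows by continuity.

Consequently,
\[
v\longmapsto F\big(v\cdot e_n,\ |v-(v\cdot e_n)e_n|\big)
\]
is convex and positively homogeneous on $\R^n$. It is the support function of a
body $L$ with the required properties.
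\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $Z$ be given by \eqref{eq:main}. Then
\[
h_{ZK}(u)=\max_{(x,\xi)\in\Nor K}\big(\lambda x\cdot u+h_{L_\xi}(u)\big),
\]
and the expression under the maximum is continuous in $(x,\xi,u)$. By Lemma
\ref{lem:nor}, $Z$ is a continuous $L_\infty$ Minkowski valuation. Clearly
$Z(K+x)=ZK+\lambda x$. Since $L_{\vartheta\xi}=\vartheta L_\xi$ for
$\vartheta\in\son$, the map $Z$ is $\son$ equivariant.

Conversely, let $Z$ be a continuous, translation covariant and $\son$
equivariant $L_\infty$ Minkowski valuation. By Lemma \ref{lem:lambda}, the
function $\lambda$ in \eqref{eq:cov} is a constant. If $\lambda=0$, then $Z$ is
constant by Theorem \ref{thm:inv}. Its value is invariant under $\son$ and hence
equals $rB$ for some $r\geq0$. So \eqref{eq:main} holds with $L=rB$.

If $\lambda\neq0$, then $\lambda^{-1}Z$ satisfies the same assumptions and is
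translation equivariant. We may therefore assume that $\lambda=1$. Let $L$ be
the body of Lemma \ref{lem:body}. Then $h_{L_\xi}(u)=\Gamma(\angle(\xi,u))$ for
$u,\xi\in\Sn$, and \eqref{eq:zonal} becomes
\[
h_{ZK}(u)=\max_{(x,\xi)\in\Nor K}h_{x+L_\xi}(u).
\]
This is \eqref{eq:main}.

If $L'$ is any normalized body of revolution representing $Z$, then
$\xi\mapsto h_{L'_\xi}(u)$ is continuous and non-decreasing along every half
great circle from $u$ to $-u$. The uniqueness in Theorem \ref{thm:real} gives
$L'=L$.
\end{proof}

The assumption $n\geq3$ was used only for the transitivity of $\son$ on pairs of
unit vectors. Thus Theorem \ref{thm:main} also holds for $n=2$ if
$\operatorname{SO}(2)$ is replaced by $\operatorname{O}(2)$ and $L$ is required
to be symmetric in the $e_2$-axis.

\begin{thebibliography}{99}

\bibitem{Aki99} M. Akian, \emph{Densities of idempotent measures and large
deviations}, Trans. Amer. Math. Soc. \textbf{351} (1999), 4515--4543.

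\bibitem{CAM} \emph{Convexity and area measures}, preprint, arXiv:2612.48972.

\bibitem{Had57} H. Hadwiger, \emph{Vorlesungen \"uber Inhalt, Oberfl\"ache und
Isoperimetrie}, Springer, Berlin, 1957.

\bibitem{Kid06} M. Kiderlen, \emph{Blaschke- and Minkowski-endomorphisms of
convex bodies}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5539--5564.

\bibitem{LL16} J. Li and G. Leng, \emph{$L_p$ Minkowski valuations on
polytopes}, Adv. Math. \textbf{299} (2016), 139--173.

\bibitem{PS12} L. Parapatits and F. E. Schuster, \emph{The Steiner formula for
Minkowski valuations}, Adv. Math. \textbf{230} (2012), 978--994.

\bibitem{Sch72} R. Schneider, \emph{Kr\"ummungsschwerpunkte konvexer K\"orper
II}, Abh. Math. Sem. Univ. Hamburg \textbf{37} (1972), 204--217.

\bibitem{Sch74} R. Schneider, \emph{Equivariant endomorphisms of the space of
convex bodies}, Trans. Amer. Math. Soc. \textbf{194} (1974), 53--78.

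\bibitem{Sch14} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory},
2nd expanded ed., Cambridge University Press, Cambridge, 2014.

\bibitem{Schu10} F. E. Schuster, \emph{Crofton measures and Minkowski
valuations}, Duke Math. J. \textbf{154} (2010), 1--30.

\bibitem{SW18} F. E. Schuster and T. Wannerer, \emph{Minkowski valuations and
generalized valuations}, J. Eur. Math. Soc. \textbf{20} (2018), 1851--1884.

\bibitem{Zah86} M. Z\"ahle, \emph{Integral and current representation of
Federer's curvature measures}, Arch. Math. \textbf{46} (1986), 557--567.

\end{thebibliography}

\end{document}
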